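# Sharp Error Rates for the Vecchia Approximation of Matérn Random Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of the Kullback–Leibler divergence between a Matérn field observed at $N$ sites and its Vecchia approximation with $k$ nearest neighbors. The sites lie in a convex body in $\mathbb R^d$, $d\ge2$, and are ordered from coarse to fine, for instance by the maximin rule. If the smoothness $\nu$ is such that $\nu+d/2$ is not an integer, the exact order is $Nk^{-2-2\nu/d}+N^{1-1/d}k^{-1}$. The second term is a boundary effect and persists for integer $\nu+d/2$. For every $\nu$, the divergence tends to zero if and only if $k/N^{1-1/d}\to\infty$. Hence the polylogarithmic guarantees known for Green's functions of boundary value problems fail for every stationary Matérn model in this setting.

## 1 Introduction

Consider a centered Gaussian field $Z$ on $\mathbb R^d$ with Matérn covariance $K$ of smoothness $\nu>0$, observed without noise at $x_1,\dots,x_N\in\Omega$. Write $X_i=\{x_1,\dots,x_i\}$. The law $P$ of the data has density
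$$\prod_{i=1}^N p\big(Z(x_i)\mid Z(X_{i-1})\big),$$
whose direct evaluation takes $O(N^3)$ operations.

The Vecchia approximation [22] is the law $P_k$ with density
$$\prod_{i=1}^N p\big(Z(x_i)\mid Z(S_i)\big),\tag{1}$$
where $S_i$ consists of the $\min(k,i-1)$ points of $X_{i-1}$ nearest to $x_i$, with ties broken arbitrarily. It underlies nearest-neighbor Gaussian processes [2] and sparse inverse Cholesky factorizations [14], and it is usually combined with the maximin ordering [3].

The method rests on the *screening effect*: given the nearby observations, distant ones should say little about $Z(x_i)$. Existing error bounds with few neighbors require a Markov field with boundary conditions. The stationary Matérn field has no boundary conditions, and for most $\nu$ it is not Markov. This work determines how many neighbors that field needs.

### 1.1 Problem of Interest and Overview of Our Results

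The quantity of interest is $\mathrm{KL}:=\mathrm{KL}(P\,\|\,P_k)$, as a function of both $N$ and $k$. Put $m=\nu+d/2$. Our contributions are as follows.

1. We bound $\mathrm{KL}$ from above for every $\nu>0$, with no boundary conditions, no lattice structure and no smoothness of $\partial\Omega$.
2. We prove matching lower bounds, summarized in Table 1. They hold for every admissible design.
3. We identify the sharp threshold $k\asymp N^{1-1/d}$, which does not depend on $\nu$. Above it the total variation distance between $P$ and $P_k$ tends to zero, and below it that distance tends to one.

| Smoothness | Exact order of $\mathrm{KL}$ | Range of $k$ |
|---|---|---|
| $m$ not an integer | $Nk^{-2-2\nu/d}+N^{1-1/d}k^{-1}$ | $k_0\le k\le c_0N$ |
| $m$ an integer | $N^{1-1/d}k^{-1}$ | $N^\varepsilon\le k\le c_0N$ |

*Table 1: Orders of the divergence for $d\ge2$. Here $k_0,c_0$ are constants and $\varepsilon>0$ is arbitrary.*

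Section 1.2 reviews earlier work. Section 2 expresses the divergence through interpolation residuals. Section 3 states the results, and Section 4 gives examples. The proofs are in the Supplementary Material.

### 1.2 Related Work

*Error bounds for the Vecchia approximation.* The closest results are those of Schäfer, Sullivan and Owhadi [15] and Schäfer, Katzfuss and Owhadi [14]. For Green's functions of elliptic operators of integer order with Dirichlet conditions, polylogarithmically many neighbors make the error small. Kang et al. [7] derive statistical consequences in this boundary-conditioned setting. Fractional orders and stationary kernels are treated numerically in this literature, and the corresponding theory was left open. Szabó and Zhu [19] study Vecchia processes as priors, and Zhang, Tang and Banerjee [23] study parameter estimation; these are different questions from the distance between $P$ and $P_k$. Stein [16, 17] gives conditions for asymptotic screening at one site. To our knowledge, neither the upper nor the lower rates in Table 1 were known.

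*Linear functionals of kernel regression.* Our starting point is the method of Tuo and Zou [21]. They read the error of a linear functional $\langle g,\cdot\rangle$ from the residual $g-\hat g$ of a noiseless regression of its representer. They bound this residual above using extra smoothness of $g$ and a sampling inequality, and below using bump functions. We apply this scheme to the kriging predictor and to functionals that probe the field far from the predicted site.

*Kernel interpolation.* We also borrow the cutoff argument for the decay of Lagrange functions from Matveev [8] and Hangelbroek, Narcowich and Ward [4], and the Newton basis from Müller and Schaback [9]. The gain of half an order at a boundary is due to Johnson [5, 6] for surface splines, and Proposition 1 is a version of it for variances. Obtaining that half order by moving the domain is in the spirit of Savaré [13]. The nonlocal uniqueness argument in Lemma 4 goes back to Riesz [12].

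## 2 Divergence and Residuals

The variance parameter does not affect $\mathrm{KL}$, and the range parameter can be absorbed into $\Omega$. We may therefore take the reproducing kernel Hilbert space to be $\mathcal H=H^m(\mathbb R^d)$, with
$$\langle f,g\rangle=\int f\,Lg,\qquad L=(1-\Delta)^m .$$
Its norm is written $\|\cdot\|$.

For a closed set $Y$, let $\mathcal H_Y$ be the subspace of functions vanishing on $Y$, and let $\Pi_Y$ be the orthogonal projection onto it. Then $\Pi_Yg=g-\hat g$, where $\hat g$ is the minimum-norm interpolant of $g$ on $Y$. This is the residual of [21] with zero ridge. Put $e_y^Y=\Pi_YK(\cdot,y)$. The conditional variance of $Z(y)$ given $Z(Y)$ satisfies
$$\sigma^2(y|Y)=\|e_y^Y\|^2=\sup\{f(y)^2:f\in\mathcal H_Y,\ \|f\|\le1\},$$
and for $Y\subset Y'$,
$$\sigma^2(y|Y)-\sigma^2(y|Y')=\|e_y^Y-e_y^{Y'}\|^2.\tag{2}$$

Let $\sigma_i^2=\sigma^2(x_i|X_{i-1})$. Taking the expected log ratio of the two densities gives
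$$\mathrm{KL}=\sum_{i=1}^N\mathrm{KL}_i,\qquad \mathrm{KL}_i=\frac12\log\frac{\sigma^2(x_i|S_i)}{\sigma_i^2}.$$

The normalized residuals $\psi_i=e_{x_i}^{X_{i-1}}/\sigma_i$ are orthonormal. Each $\psi_i$ vanishes on $X_{i-1}$ and is orthogonal to $\mathcal H_{X_i}$. For $g\in\mathcal H$,
$$\sum_{n<i\le n'}\langle\psi_i,g\rangle^2=\|\Pi_{X_n}g\|^2-\|\Pi_{X_{n'}}g\|^2.\tag{3}$$

With $B(x,R)$ denoting the closed ball, we call
$$\epsilon_i(R):=\|\Pi_{B(x_i,R)}\psi_i\|$$
the *leakage* of site $i$ beyond radius $R$. Lemma 1 will show that leakage governs $\mathrm{KL}_i$. Identity (3) will then convert sums over sites into error rates for linear functionals.

## 3 Main Results

### 3.1 Assumptions

**Assumption 1.** The dimension satisfies $d\ge2$, and $\Omega\subset\mathbb R^d$ is a convex body, that is, a compact convex set with interior points.

**Assumption 2.** Let $h_i=i^{-1/d}$. There is a constant $A$ such that, for every $i\le N$, each point of $\Omega$ is within $Ah_i$ of $X_i$, and distinct points of $X_i$ are at least $h_i/A$ apart.

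Assumption 2 holds for the maximin ordering of any quasi-uniform set, including a regular grid. Indeed, $\ell_i=\operatorname{dist}(x_i,X_{i-1})$ is then nonincreasing and equals the minimal spacing of $X_i$. The fill distance of $X_i$ is at most $\ell_i$ plus that of $X_N$, hence $O(\ell_i)$. Comparing volumes gives $\ell_i\asymp h_i$.

Constants $c,C$ depend only on $d,\nu,\Omega,A$ unless stated otherwise. Another volume comparison shows that, for $i>k+1$,
$$X_{i-1}\cap B(x_i,c_1k^{1/d}h_i)\subset S_i\subset B(x_i,C_1k^{1/d}h_i).\tag{4}$$

**Lemma 1.** *Under Assumptions 1–2, there is $C_0$ such that the following hold for $i\ge2$.*

1. *If $S_i\subset B(x_i,R)$, then $\mathrm{KL}_i\ge\epsilon_i(R)^2/4$.*
2. *If $C_0h_i\le R\le1$ and $X_{i-1}\cap B(x_i,3R)\subset S_i$, then $\mathrm{KL}_i\le C\epsilon_i(R)^2$.*

### 3.2 Upper Bounds

**Theorem 1.** *Under Assumptions 1–2, there is $k_0$ such that for $k\ge k_0$,*
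$$\mathrm{KL}\le C\big(Nk^{-2-2\nu/d}+N^{1-1/d}k^{-1}\big).$$
*If $m$ is an integer, the first term may be replaced by $Nk^{-q}$ for any $q>0$, with $C$ depending on $q$.*

The first term comes from the nonlocality of $L$. The second comes from the unobserved exterior of $\Omega$, which couples distant sites along the boundary even when $L$ is local.

### 3.3 Lower Bounds

**Theorem 2.** *Under Assumptions 1–2, there are $k_0$ and $c_0>0$ such that for $k_0\le k\le c_0N$,*
$$\mathrm{KL}\ge cN^{1-1/d}k^{-1}.\tag{5}$$
*If $m$ is not an integer, then also*
$$\mathrm{KL}\ge cNk^{-2-2\nu/d}.\tag{6}$$

Theorems 1 and 2 together give Table 1.

**Remark 1.** The proof of Theorem 2 uses only the second inclusion in (4). It therefore covers any conditioning sets within radius $O(k^{1/d}h_i)$, including distance-based sparsity patterns. In particular, the lower bounds for $k_0$ apply to all $k<k_0$.

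### 3.4 Discussion on the Choice of $k$

**Corollary 1.** *Suppose Assumptions 1–2 hold with fixed $A$, and $N\to\infty$. Then $\mathrm{KL}\to0$ if and only if $k/N^{1-1/d}\to\infty$. The total variation distance between $P$ and $P_k$ tends to zero in that case, and tends to one if $k/N^{1-1/d}\to0$.*

The boundary term sets this threshold, and it can be reduced by enlarging only a few conditioning sets.

**Corollary 2.** *Under Assumptions 1–2, let $k'\ge k\ge k_0$. Use $k'$ neighbors at the sites with $\operatorname{dist}(x_i,\partial\Omega)\le k^{1/d}h_i$, and $k$ neighbors elsewhere. Then Theorem 1 holds with $N^{1-1/d}/k'$ as its second term, and*
$$\sum_i|S_i|\le Nk+CN^{1-1/d}k^{1/d}k'.$$

## 4 Examples

### 4.1 Exponential Covariance

For $\nu=1/2$ in the plane, $m=3/2$ and $\mathrm{KL}\asymp Nk^{-5/2}+N^{1/2}k^{-1}$. The interior dominates for $k\ll N^{1/3}$, and the boundary dominates beyond that. In three dimensions the same covariance has $m=2$, and consistency requires $k\gg N^{2/3}$.

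### 4.2 Planar Fields with Enlarged Boundary Sets

For $d=2$, take $k'=\lceil(Nk)^{1/2}\rceil$ in Corollary 2. The average conditioning set has size $O(k)$, and $\mathrm{KL}\le C(Nk^{-2-\nu}+k^{-1/2})$. An average size $k\gg N^{1/(2+\nu)}$ thus suffices, compared with $N^{1/2}$ for the standard rule. For integer $\nu$, the choice $k\asymp N^\varepsilon$ suffices for any $\varepsilon>0$.

## 5 Discussion

We have determined the accuracy of (1) for stationary Matérn fields and separated the effects of fractional smoothness and of the boundary. Our constants are not explicit and may be small. The divergence per observation also tends to zero for any $k\to\infty$, so the results are compatible with good practical performance.

We do not determine the exact order for integer $m$ when $k$ grows more slowly than every power of $N$. Noisy data are not covered. Neither are conditioning sets that include distant sites, as proposed in [18], to which the lower bounds need not apply.

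# Supplementary Material

Section A collects standard estimates. Sections B and C prove the upper and lower bounds. Throughout, $\beta=m+d/2$, and $m>1$ because $d\ge2$. The radii $r,R,\ell$ are bounded by a constant.

## A Review of Sobolev Spaces

Place the origin inside $\Omega$ and put $\Omega_t=(1+t)\Omega$. For $-1/2\le t<t'$, convexity gives $\Omega_{t'}=\Omega_t+(t'-t)\Omega$, so the layer between these sets has width comparable to $t'-t$.

Let $|f|_{m,D}$ be the order-$m$ Sobolev or Slobodeckij seminorm on $D$. Its squares, summed over sets of bounded overlap, are at most $C\|f\|^2$. By the Bramble–Hilbert lemma, on a ball $D$ of radius $r$ there is a polynomial of degree less than $m$ within $Cr^\nu|f|_{m,D}$ of $f$ in the supremum norm. We use the following standard facts; see [1, 10, 20].

**(F1) Zeros.** Let $f$ vanish on a set with fill distance $O(h)$ in $\Omega$. For $t\ge h$,
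$$\sup_{\Omega_t}|f|\le Ct^\nu\|f\|,\qquad \|f\|_{L_2(\Omega_t)}\le Ct^m\|f\|.$$
If $x\in\Omega$ and $r\ge C_0h$, the zeros in $B(x,r)$ alone give $\|f\|_{L_2(B(x,r))}\le Cr^m\|f\|$.

For small $t$, cover $\Omega_t$ by balls of radius $Ct$. Each contains a ball in $\Omega$ where the zeros are dense enough to control a polynomial. Apply the Bramble–Hilbert lemma and sum. For $t$ bounded below, use the Sobolev embedding.

**(F2) Growth.** If $f=0$ on $B(z,r)$, then
$$|f(x)|\le Cr^\nu(1+|x-z|/r)^m\|f\|.$$
This follows by telescoping the approximating polynomials on the balls $B(z,2^jr)$.

**(F3) Products.** Suppose $|D^\alpha\phi|\le C\ell^{-|\alpha|}$ for $|\alpha|\le\lceil m\rceil$, and let $D$ be the $\ell$-neighborhood of $\operatorname{supp}\phi$. Then
$$\|\phi f\|\le C\big(\|f\|+\ell^{-m}\|f\|_{L_2(D)}\big).$$
This is the localization property of $H^m$, rescaled to length $\ell$. For such functions $\phi_l$ with disjoint supports, the same bound holds for $(\sum_l\|\phi_lf\|^2)^{1/2}$, by averaging over the signs in $\sum_l\pm\phi_l$.

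**(F4) Bumps.** Fix a smooth $b\ge0$ supported in the unit ball with $b(0)=1$. If the functions $b_z=b((\cdot-z)/\ell)$ have disjoint supports, then
$$\Big\|\sum_za_zb_z\Big\|^2\le C\ell^{-2\nu}\sum_za_z^2.$$
In particular, $\sigma^2(y|Y)\ge c\min\{1,\operatorname{dist}(y,Y)\}^{2\nu}$.

**(F5) Separated supports.** Off the diagonal, $L$ has kernel
$$\kappa(x)=c\,\Gamma(-m)^{-1}|x|^{-\beta}\mathcal K_\beta(|x|),$$
where $\mathcal K_\beta$ is the modified Bessel function. Thus $|\kappa(x)|\le C|x|^{-d-2m}$, and $\kappa=0$ for integer $m$. For other $m$, the kernel has constant sign and $|\kappa(x)|\ge c|x|^{-d-2m}$ for $|x|\le1$.

Combining (F2) and (F5), if $v=0$ on $B(z,r)$ and $f$ is supported in $B(z,(1-a)r)$, then
$$|\langle f,v\rangle|\le C_ar^{-\beta}\|f\|_{L_1}\|v\|.\tag{7}$$

## B Supporting Lemmas and Proofs for the Upper Bounds

Fix a smooth radial function $\zeta$, with values in $[0,1]$, equal to $0$ on $B(0,1/2)$ and to $1$ outside $B(0,1)$. When a site $x_i$ is understood, write $B_r=B(x_i,r)$ and $\zeta_r=\zeta((\cdot-x_i)/r)$.

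### B.1 Proof of Lemma 1

Let $\hat g=K(\cdot,x_i)-\sigma_i\psi_i$, the interpolant of $K(\cdot,x_i)$ on $X_{i-1}$. By (2),
$$\sigma^2(x_i|S_i)-\sigma_i^2=\|\Pi_{S_i}\hat g\|^2.$$

If $S_i\subset B_R$, then $\|\Pi_{S_i}\hat g\|\ge\|\Pi_{B_R}\hat g\|=\sigma_i\epsilon_i(R)$. Part 1 follows because $\epsilon_i\le1$ and $\log(1+u)\ge u/2$ on $[0,1]$.

For part 2, take $f\in\mathcal H_{S_i}$. The function $(1-\zeta_{2R})f$ vanishes on $X_{i-1}$, so
$$\langle\hat g,f\rangle=\langle\hat g,\zeta_{2R}f\rangle=-\sigma_i\langle\psi_i,\zeta_{2R}f\rangle.$$
Here $\zeta_{2R}f\in\mathcal H_{B_R}$. Applying (F3) to $1-\zeta_{2R}$ and using (F1) gives $\|\zeta_{2R}f\|\le C\|f\|$. Hence $\|\Pi_{S_i}\hat g\|\le C\sigma_i\epsilon_i(R)$. ∎

### B.2 An Improved Rate for Exterior Point Evaluations

Put $\Lambda_r=\Omega_r\setminus\Omega$ and $d_y(t)=\|e_y^{\Omega_t}-e_y^\Omega\|$.

**Lemma 2.** *For $t\ge-\min(r,1/2)$,*
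$$\int_{\Lambda_r}d_y(t)^2\,dy\le C|t|r^{2\nu}.\tag{8}$$
*There are also $\theta\in(0,1/2)$ and $r_0>0$ such that, with $\Gamma_r=\Omega_r\setminus\Omega_{\theta r}$,*
$$\int_{\Gamma_r}d_y(t)^2\,dy\ge ctr^{2\nu}\qquad(0<t\le\theta r,\ r\le r_0).\tag{9}$$

*Proof.* Let $-\min(r,1/2)\le t<t'\le r$ and $\lambda=(1+t')/(1+t)$. The map $f\mapsto f(\lambda\,\cdot)$ takes $\mathcal H_{\Omega_{t'}}$ onto $\mathcal H_{\Omega_t}$ and changes norms by a factor $1+O(t'-t)$. Therefore
$$\sigma^2(y|\Omega_t)=(1+O(t'-t))\,\sigma^2(\lambda y|\Omega_{t'}).$$
On $\lambda\Omega_r$, the function $\sigma^2(\cdot|\Omega_{t'})$ is $O(r^{2\nu})$ by (F1), and it vanishes outside a set of volume $O(r)$. A change of variables gives
$$\int_{\Omega_r}\big[\sigma^2(y|\Omega_t)-\sigma^2(y|\Omega_{t'})\big]dy=\int_{\lambda\Omega_r\setminus\Omega_r}\sigma^2(y|\Omega_{t'})\,dy+O\big((t'-t)r^{1+2\nu}\big).$$
The set $\lambda\Omega_r\setminus\Omega_r$ has volume comparable to $t'-t$. Setting one of $t,t'$ to zero and using (2) proves (8) for $t\le r$. For $t>r$ and $y\in\Lambda_r$, we have $d_y(t)=d_y(r)$.

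If $t=0$, $t'\le r/2$ and $r$ is small, (F4) bounds the right side below by $ct'r^{2\nu}$. By (8), the part of the integral over $\Omega_{\theta r}$ is at most $Ct'(\theta r)^{2\nu}$. A small $\theta$ gives (9). ∎

**Proposition 1.** *Let $Y\subset\Omega$ be closed with fill distance $O(h)$, and let $h\le r$. Then*
$$\int_{\Lambda_r}\big[\sigma^2(y|Y)-\sigma^2(y|\Omega)\big]dy\le Chr^{2\nu}.$$
*The constant is uniform when $\Omega$ is replaced by $\Omega_t$, $0\le t\le1$.*

*Proof.* We may assume $h\le1/2$. Fix $y\in\Lambda_r$ and let $g=K(\cdot,y)-e_y^\Omega$. The integrand equals $\|\Pi_Yg\|^2$.

Take $f\in\mathcal H_Y$ with $\|f\|=1$. Let $\phi$ be a cutoff at scale $h$, equal to one on $\Omega_{-h}$ and supported in $\Omega_{-h/2}$. By (F1) and (F3), $\|\phi f\|\le C$ and $\|\phi f\|_{L_2}\le Ch^m$.

Since $(1-\phi)f\in\mathcal H_{\Omega_{-h}}$ and $\Pi_{\Omega_{-h}}g=e_y^{\Omega_{-h}}-e_y^\Omega$,
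$$|\langle g,(1-\phi)f\rangle|\le Cd_y(-h).$$

Next, $\phi(y)=0$ gives $\langle g,\phi f\rangle=-\langle e_y^\Omega,\phi f\rangle$, and these two functions have separated supports. Split $\Omega^c$ into $\Lambda_h$ and the layers $\Omega_t\setminus\Omega_{t/2}$, $t=2^jh$. The layer indexed by $t$ is at distance at least $ct$ from $\operatorname{supp}\phi$. By (F5) and Young's inequality,
$$|\langle g,\phi f\rangle|\le Ch^m\sum_{t=2^jh,\ j\ge0}t^{-2m}\|e_y^\Omega\|_{L_2(\Omega_t)}.$$
On $\Omega_t$, the function $e_y^\Omega$ agrees with $e_y^\Omega-e_y^{\Omega_t}$, which vanishes on $\Omega$. So (F1) gives $\|e_y^\Omega\|_{L_2(\Omega_t)}\le Ct^md_y(t)$. Thus
$$\|\Pi_Yg\|\le Cd_y(-h)+C\sum_{j\ge0}2^{-jm}d_y(2^jh).$$
Take $L_2(\Lambda_r)$ norms and apply (8). The series converges because $m>1/2$. All constants depend on $\Omega$ only through inscribed and circumscribed balls about the origin, which gives the uniformity. ∎

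### B.3 Decay of the Residuals

Define
$$T_i(r)=\|\zeta_r\psi_i\|,\qquad W_i(s)=s^{-m}\|\psi_i\|_{L_2(B_s\setminus\Omega)},$$
$$H_i(r)=\sum_{s=8^{-j}r\ge h_i,\ j\ge0}(s/r)^\beta W_i(s),\qquad G_i(r)=(h_i/r)^\beta+H_i(r).$$
Note that $H_i(r)=0$ if $\operatorname{dist}(x_i,\partial\Omega)\ge r$.

**Lemma 3.** *For $i\ge2$ and $r\ge h_i$,*
$$\epsilon_i(2r)+T_i(r)+r^{-\beta}\|\psi_i\|_{L_1(B_r)}\le CG_i(r).\tag{10}$$
*For integer $m$ and any $p\ge\beta$, also $\epsilon_i(2r)\le C_p\{(h_i/r)^p+H_i(r)\}$. Finally, for fixed $Q$ and $r\ge h_n$,*
$$\sum_{n<i\le\min(Qn,N)}H_i(r)^2\le C_Qh_nr^{-d}.\tag{11}$$

*Proof.* Drop the index $i$, and put $V(r)=\|\psi\|_{L_1(B_r)}$. Splitting $\psi=\zeta_r\psi+(1-\zeta_r)\psi$ and using (7) gives
$$\epsilon(2r)\le T(r)+Cr^{-\beta}V(r).\tag{12}$$

*Step 1: a recursion.* Fix an integer $M$. Set $\ell=r/(4M)$ and $a_l=2r+4l\ell$ for $0\le l<M$. Let $\chi_a$ be a radial cutoff at scale $\ell$, equal to zero on $B_a$ and to one outside $B_{a+\ell}$.

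The functions $\phi_l=\chi_{a_l}-\chi_{a_l+2\ell}$ have disjoint supports in $\{2r\le|x-x_i|\le3r\}$, where $\zeta_r=1$. Apply (F3) to $\zeta_r\psi$, and bound its $L_2(\Omega)$ norm by $Ch^mT(r)$ using (F1). For some $l$ we obtain
$$\|\phi_l\psi\|\le\{CM^{-1/2}+C_M(h/r)^m\}T(r)+C_MW(8r).$$

For this $l$, the function $v=\chi_{a_l+2\ell}\psi$ vanishes on $X_i$, so $\langle\psi,v\rangle=0$. Insert
$$\psi=v+\phi_l\psi+(1-\chi_{a_l})\psi$$
and use (7) on the last term. This gives $\|v\|\le\|\phi_l\psi\|+C_Mr^{-\beta}V(8r)$.

Moreover, $\zeta_{8r}\psi=\zeta_{8r}v$ and $v=0$ on $B_{2r}$. So (F2) and (F3) give $T(8r)\le C\|v\|$, with $C$ independent of $M$. Hence
$$T(8r)\le\{CM^{-1/2}+C_M(h/r)^m\}T(r)+C_M\{W(8r)+r^{-\beta}V(8r)\}.\tag{13}$$
Also, the Cauchy–Schwarz inequality and (F1) on $B_{8r}\setminus B_r$ give
$$V(8r)\le V(r)+Cr^{d/2}h^mT(r)+Cr^\beta W(8r).\tag{14}$$

*Step 2: iteration.* Take radii $s_j=8^js_0$ ending at the desired $r$, with $h\le s_0<8h$. Put $t_j=s_j^\beta T(s_j)$ and
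$$F_j=h^\beta+\sum_{l\le j}s_l^\beta W(s_l).$$
By (F1) and (F3), $t_0+V(s_0)\le Ch^\beta$. Summing (14) yields
$$V(s_{j+1})\le CF_{j+1}+C\sum_{l\le j}8^{-lm}t_l.$$
Choose $M$ so that $8^\beta CM^{-1/2}\le1/2$ in (13). Then
$$t_{j+1}\le\tfrac12t_j+CF_{j+1}+C\sum_{l\le j}8^{-lm}t_l.$$
Pass to $\max_{l\le j}t_l$ and absorb the first term. Since $\sum_l8^{-lm}<\infty$, the discrete Gronwall inequality gives $t_j+V(s_j)\le CF_j$. With (12), this proves (10).

For integer $m$, the terms involving $V$ are absent from (12) and (13). The same iteration then works with any exponent $p\ge\beta$.

*Step 3: summation over sites.* Apply (3) with $g=K(\cdot,y)$, followed by Proposition 1. For $s\ge c_Qh_n$,
$$\sum_{i>n}W_i(s)^2\le s^{-2m}\int_{\Lambda_{Cs}}\big[\sigma^2(y|X_n)-\sigma^2(y|\Omega)\big]dy\le C_Qh_ns^{-d}.$$
By Cauchy–Schwarz, $H_i(r)^2\le C\sum_s(s/r)^{2\beta-1}W_i(s)^2$. Since $2\beta-1-d=2m-1>0$, summing proves (11). ∎

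### B.4 Proofs of Theorem 1 and Corollary 2

Sites with $i\le k+1$ contribute nothing. Group the others into blocks $n<i\le2n$, where $n\ge k/2$ is a power of two. Let $R=c(k/n)^{1/d}$ with $c$ small. For $k\ge k_0$, (4) allows us to apply part 2 of Lemma 1. By Lemma 3, the block contributes at most
$$C\sum_iG_i(R/2)^2\le C\{n(h_n/R)^{2\beta}+h_nR^{-d}\}\le C\{nk^{-2-2\nu/d}+n^{1-1/d}k^{-1}\}.$$
The sum over blocks is geometric because $d\ge2$. For integer $m$, use the exponent $p$ in place of $\beta$. This proves Theorem 1.

In Corollary 2, the sites with $k$ neighbors have $H_i(R/2)=0$, so they contribute only to the first term. For the others, use the same estimate with $k'$. Separation gives
$$\#\{i\le n:\operatorname{dist}(x_i,\partial\Omega)\le s\}\le Csh_n^{-d}\qquad(s\ge h_n).\tag{15}$$
Summing (15) over blocks shows that at most $CN^{1-1/d}k^{1/d}$ sites receive $k'$ neighbors. ∎

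## C Supporting Lemmas and Proofs for the Lower Bounds

### C.1 Propagation of Smallness

Define
$$[f]_{z,r}=r^{-d}\int|f(x)|\,(1+|x-z|/r)^{-d-7m/4}\,dx.$$

**Lemma 4.** *Given $M\ge2$ and $\eta>0$, there are $C_\eta$ and $r_\eta>0$ with the following property. Let $r\le r_\eta$, and let $D,D'\subset B(z,Mr)$ be balls of radius $r/M$. Let $Y$ be either*

- *the ball $B(z,r)$, assumed disjoint from $D\cup D'$, or*
- *a set whose points are at least $r/M$ apart.*

*If $f\in\mathcal H$ and $Lf=0$ in the interior of $B(z,2Mr)\setminus Y$, then*
$$\sup_{D'}|f|\le\eta\big([f]_{z,r}+r^\nu|f|_{m,D'}\big)+C_\eta r^{-d/2}\|f\|_{L_2(D)}.$$

*Proof.* Suppose not, and rescale to $z=0$ and unit length. We obtain $r_n\to0$ and functions $f_n$ satisfying $(r_n^2-\Delta)^mf_n=0$ off $Y_n$ inside $B(0,2M)$, with
$$\sup_{D_n'}|f_n|=1,\qquad [f_n]_{0,1}+|f_n|_{m,D_n'}\le1/\eta,\qquad\|f_n\|_{L_2(D_n)}\to0.$$
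Along a subsequence, the balls and the sets $Y_n\cap B(0,2M)$ converge to $D,D',Y$. Also $f_n\,dx$ converges vaguely to a measure $\mu$ with $\int(1+|x|)^{-d-7m/4}d|\mu|<\infty$. This measure vanishes inside $D$. By the compact embedding of $H^m(D')$ into $C(D')$, it has a continuous nonzero density inside $D'$.

For a test function $\phi$, the functions $(r_n^2-\Delta)^m\phi$ converge uniformly to $(-\Delta)^m\phi$. By (F5) they are bounded by $C(1+|x|)^{-d-2m}$. Since $2m>7m/4$, we may pass to the limit. Thus $(-\Delta)^m\mu=0$ in the interior $U$ of $B(0,2M)\setminus Y$.

If $m$ is an integer, $\mu$ is real analytic in $U$. This set is connected because $d\ge2$. So $\mu=0$ in $U$, a contradiction.

Otherwise, move the origin to an interior point of $D\setminus Y$. For $x$ near $0$ and $j\ge|\alpha|$, let
$$F_{\alpha,j}(x)=\int(x-w)^\alpha|x-w|^{-d-2m-2j}\,d\mu(w).$$
The equation says $F_{0,0}=0$, and repeated Laplacians give $F_{0,j}=0$ for all $j$. With $\mathbf e_l$ the $l$th unit multi-index,
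$$\partial_lF_{\alpha,j}=\alpha_lF_{\alpha-\mathbf e_l,j}-(d+2m+2j)F_{\alpha+\mathbf e_l,j+1}.$$
By induction, all $F_{\alpha,j}$ vanish. Take $x=0$ and $j=|\alpha|$. The image of $|w|^{-d-2m}\mu$ under $w\mapsto w/|w|^2$ is then a compactly supported measure whose moments all vanish. Hence $\mu=0$, again a contradiction. ∎

### C.2 Sharpness of the Improved Rate

**Proposition 2.** *If $r$ and $h_n/r$ are sufficiently small, then*
$$\int_{\Gamma_r}\big[\sigma^2(y|X_n)-\sigma^2(y|\Omega)\big]dy\ge ch_nr^{2\nu}.$$

*Proof.* Write $X=X_n$ and $h=h_n$.

*Step 1: the residual is large just outside $\Omega$.* For a constant $M_1$, let $E$ be a maximal $h$-separated subset of $\Omega_{M_1h}\setminus\Omega_h$. The fill distance of $X\cup E$ in $\Omega_{M_1h}$ is at most $Ch$, with $C$ independent of $M_1$.

Use $\sigma^2(y|X)\ge\sigma^2(y|\Omega)$, the bound (9), and Proposition 1 for $\Omega_{M_1h}$. For a sufficiently large $M_1$,
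$$\int_{\Gamma_r}\big[\sigma^2(y|X)-\sigma^2(y|X\cup E)\big]dy\ge(cM_1-C)hr^{2\nu}\ge hr^{2\nu}.$$
The integrand is the squared distance from $e_y^X$ to $\mathcal H_{X\cup E}$. Subtracting bumps of radius $ch$ centered on $E$ bounds it by $Ch^{-2\nu}\sum_{z\in E}e_y^X(z)^2$, by (F4). Hence
$$\int_{\Gamma_r}\sum_{z\in E}e_y^X(z)^2\,dy\ge ch^{1+2\nu}r^{2\nu}.\tag{16}$$

*Step 2: an upper bound of the same order.* Put $a_y(t)=\|e_y^X-e_y^{\Omega_t}\|$. By (8) and Proposition 1,
$$\int_{\Gamma_r}a_y(t)^2\,dy\le Ctr^{2\nu}\qquad(t\ge h).$$
On $\Omega_t$ we have $e_y^X=e_y^X-e_y^{\Omega_t}$. Therefore $\|e_y^X\|_{L_2(\Omega_t)}\le Ct^ma_y(t)$ by (F1), and
$$\sum_{z\in E}|e_y^X|^2_{m,B(z,h)}\le Ca_y(Ch)^2.$$
By Cauchy–Schwarz, $[f]_{z,h}^2\le Ch^{-d}\int f^2(1+|x-z|/h)^{-d-3m}dx$. Summing over the separated set $E$ and splitting into layers gives
$$\sum_{z\in E}[e_y^X]^2_{z,h}\le Ch^{-d}\sum_{j\ge0}2^{-3mj}(2^jh)^{2m}a_y(2^jh)^2.$$
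Since $m>1$, integration in $y$ yields
$$\int_{\Gamma_r}\sum_{z\in E}\Big([e_y^X]_{z,h}^2+h^{2\nu}|e_y^X|^2_{m,B(z,h)}\Big)dy\le Ch^{1+2\nu}r^{2\nu}.\tag{17}$$

*Step 3: transfer into $\Omega$.* For a large constant $M$, each $B(z,Mh)$ with $z\in E$ contains a ball $D\subset\Omega$ of radius $h/M$. The distribution $Le_y^X$ is supported on $X\cup\{y\}$, and $y\notin B(z,2Mh)$ when $h/r$ is small.

Apply Lemma 4 at scale $h$, with $Y=X$ and $D'=B(z,h/M)$. Square, sum over $z$, and integrate in $y$. For small $\eta$, (16) and (17) give
$$h^{-d}\int_{\Gamma_r}\|e_y^X\|^2_{L_2(\Omega)}\,dy\ge ch^{1+2\nu}r^{2\nu}.$$
Finally, (F1) gives $\|e_y^X\|_{L_2(\Omega)}\le Ch^m\|e_y^X-e_y^\Omega\|$. The claim follows from (2). ∎

### C.3 Proof of Theorem 2

In both parts we use the block $I=\{n<i\le N\}$, where $n=\lfloor N/Q\rfloor$ and $Q$ is a large constant. Put $h=h_N$ and $R=C_1k^{1/d}h_n$. By (4) and Lemma 1,
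$$\mathrm{KL}\ge\tfrac14\sum_{i\in I}\epsilon_i(R)^2.\tag{18}$$
Once $Q$ is fixed, $R\asymp(k/N)^{1/d}$ and $h/R\asymp k^{-1/d}$. We choose $k_0$ and $c_0$ last, so both quantities may be taken as small as needed.

**Proof of (5).** Take $r=CR$ so that $\Gamma:=\Gamma_r$ is at distance at least $3R$ from $\Omega$. By (3) and Propositions 1 and 2, a sufficiently large $Q$ gives
$$\sum_{i\in I}\|\psi_i\|^2_{L_2(\Gamma)}\ge(ch_n-Ch_N)r^{2\nu}\ge chR^{2\nu}.\tag{19}$$

*Step 1: localization.* For a large constant $M$, let $s_i=\max\{MR,\operatorname{dist}(x_i,\partial\Omega)\}$. On $\Gamma\setminus B(x_i,MR)$ we have $\psi_i=\zeta_{s_i}\psi_i$. So by (F1), the $L_2$ norm of $\psi_i$ on this set is at most $CR^mT_i(s_i)$.

Note that $H_i(s_i)=0$ unless $s_i=MR$. Lemma 3 and (15) therefore give
$$\sum_{i\in I}T_i(s_i)^2\le Ch(MR)^{-d}+C\,MR\,h^{-d}\Big(\frac h{MR}\Big)^{2\beta}\le Ch(MR)^{-d},$$
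with $C$ independent of $M$. The sets $\Gamma\setminus B(x_i,MR)$ thus contribute at most $CM^{-d}hR^{2\nu}$ to (19).

Fix $M$ large. Let $I'$ consist of those $i\in I$ for which $\Gamma\cap B(x_i,MR)$ is nonempty, and let $y_i$ maximize $|\psi_i|$ on the closure of that set. Put $g_i=G_i(R/2)$. By what we just proved, and by (11) and (15),
$$\sum_{i\in I'}\psi_i(y_i)^2\ge chR^{2\nu-d},\qquad\sum_{i\in I'}g_i^2\le ChR^{-d}.\tag{20}$$

*Step 2: large residuals force leakage.* Let $v_i=\Pi_{B_R}\psi_i$ and $f_i=\psi_i-v_i$. Then $\|v_i\|=\epsilon_i(R)\le Cg_i$, and $Lf_i=0$ outside $B_R$. Write
$$f_i=(1-\zeta_{R/2})\psi_i+(\zeta_{R/2}\psi_i-v_i).$$
By (10), the first term has $L_1$ norm at most $CR^\beta g_i$. The second has $\mathcal H$ norm at most $Cg_i$ and vanishes on $B_{R/4}$.

For a large constant $M'$, take $D'=B(y_i,R/M')$. Take also a ball $D\subset\Omega\cap(B_{M'R}\setminus B_{2R})$ of radius $R/M'$, which exists by convexity. Facts (F1) and (F2) give
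$$[f_i]_{x_i,R}+R^\nu|f_i|_{m,D'}\le CR^\nu g_i,$$
$$\|f_i\|_{L_2(D)}\le Ch^mg_i+CR^m\epsilon_i(R),\qquad|v_i(y_i)|\le CR^\nu\epsilon_i(R).$$
Lemma 4 with $Y=B_R$ now yields
$$|\psi_i(y_i)|\le CR^\nu\big\{(\eta+C_\eta(h/R)^m)\,g_i+(1+C_\eta)\,\epsilon_i(R)\big\}.$$
Square and sum over $I'$. Choose first $\eta$ and then $h/R$ small. By (20),
$$\sum_{i\in I'}\epsilon_i(R)^2\ge chR^{-d}\ge cN^{1-1/d}k^{-1}.$$
With (18), this proves (5).

**Proof of (6).** Fix a ball $B(z_*,4a)\subset\Omega$ with $a\le1$, and a smooth nonzero $\phi\ge0$ supported in $B(z_*,a)$. The representer of $f\mapsto\int\phi f$ is $g=K*\phi$.

*Step 1: the residuals have nonzero integrals on average.* For large $n$,
$$\|\Pi_{X_n}g\|\asymp h_n^m.$$
The upper bound is (F1). For the lower bound, place $\asymp n$ disjoint bumps of radius $ch_n$ that avoid $X_n$ in the region where $\phi\ge c$. Their sum $f$ satisfies $\int\phi f\ge c$ and, by (F4), $\|f\|\le Ch_n^{-m}$. Hence (3) gives, for a sufficiently large $Q$,
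$$\sum_{i\in I}\Big(\int\phi\psi_i\Big)^2\ge ch^{2m}.\tag{21}$$

Let $I_0=\{i\in I:|x_i-z_*|\le2a\}$. For $i\notin I_0$, (F1) gives $|\int\phi\psi_i|\le Ch^mT_i(a)$. By Lemma 3, $\sum_IT_i(a)^2\le Ch$, so these sites are negligible in (21).

For $i\in I_0$ and $h_n\le s\le a$, Lemma 3 gives $T_i(s)\le C(h/s)^\beta$. By (F1),
$$\int_{B_{2s}\setminus B_s}|\psi_i|\le Ch^\beta(h/s)^m,\qquad\int_{B_{h_n}}|\psi_i|\le Ch^\beta.$$
Put $b_i=\int_{B_a}\psi_i$. Since $m>1$, summing over dyadic $s$ shows that every Lipschitz function $F$ satisfies
$$\Big|\int_{B_a}F\psi_i-F(x_i)b_i\Big|\le Ch^{\beta+1}\|\nabla F\|_{L_\infty}.\tag{22}$$
Take $F=\phi$, and note that $|\int_{B_a^c}\phi\psi_i|\le Ch^mT_i(a)\le Ch^{m+\beta}$. Because $Nh^{2\beta}=h^{2m}$, (21) implies, for large $N$,
$$\sum_{i\in I_0}b_i^2\ge ch^{2m}.\tag{23}$$

*Step 2: a distant bump detects these integrals.* For $i\in I_0$, let $v$ be the bump of (F4) with radius $R$, centered at distance $3R$ from $x_i$. Then $v\in\mathcal H_{B_R}$ and $\|v\|\le CR^{-\nu}$.

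Put $F=Lv$. Since $m$ is not an integer, (F5) and scaling give, for small $R$,
$$|F(x_i)|\ge cR^{-2m},\qquad\|\nabla F\|_{L_\infty}\le CR^{-2m-1},\qquad\|F\|_{L_2(B_a^c)}\le CR^d.$$
Also $\|\psi_i\|_{L_2(B_a^c)}\le T_i(a)\le Ch^\beta$. Therefore (22) gives
$$\epsilon_i(R)\ge\frac{|\int F\psi_i|}{\|v\|}\ge cR^{-\beta}\big\{|b_i|-Ch^\beta(h/R+R^{2\beta})\big\}.$$
When $h/R$ and $R$ are small, (23) yields
$$\sum_{i\in I_0}\epsilon_i(R)^2\ge cR^{-2\beta}h^{2m}\ge cNk^{-2-2\nu/d}.$$
With (18), this proves (6). ∎

### C.4 Proof of Corollary 1

If $k/N^{1-1/d}\to\infty$, then $k/N^{1/2}\to\infty$. Both terms in Theorem 1 tend to zero, and Pinsker's inequality [11] gives convergence in total variation.

If the ratio is bounded along a subsequence, then (5) and Remark 1 keep $\mathrm{KL}$ away from zero there. If the ratio tends to zero, they give $\mathrm{KL}\to\infty$.

For the last assertion, let $\lambda_j$ be the eigenvalues of the covariance of $P$ relative to that of $P_k$. Then $2\,\mathrm{KL}=\sum_j(\lambda_j-1-\log\lambda_j)$, and the Hellinger affinity is
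$$\prod_j\big(2\sqrt{\lambda_j}/(1+\lambda_j)\big)^{1/2}.$$
If the affinity were bounded below along a subsequence, the $\lambda_j$ would lie in a compact subset of $(0,\infty)$ with $\sum_j(\lambda_j-1)^2$ bounded. This would bound $\mathrm{KL}$. So the affinity tends to zero, and the total variation distance tends to one. ∎

## References

[1] S. C. Brenner and L. R. Scott. *The Mathematical Theory of Finite Element Methods*. Springer, 2008.

[2] A. Datta, S. Banerjee, A. O. Finley and A. E. Gelfand. Hierarchical nearest-neighbor Gaussian process models for large geostatistical datasets. *J. Amer. Statist. Assoc.*, 2016.

[3] J. Guinness. Permutation and grouping methods for sharpening Gaussian process approximations. *Technometrics*, 2018.

[4] T. Hangelbroek, F. J. Narcowich and J. D. Ward. Kernel approximation on manifolds I: bounding the Lebesgue constant. *SIAM J. Math. Anal.*, 2010.

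[5] M. J. Johnson. A bound on the approximation order of surface splines. *Constr. Approx.*, 1998.

[6] M. J. Johnson. The $L_2$-approximation order of surface spline interpolation. *Math. Comp.*, 2001.

[7] M. Kang, F. Schäfer, J. Guinness and M. Katzfuss. Asymptotic properties of Vecchia approximation for Gaussian processes. Preprint, 2024.

[8] O. V. Matveev. Spline interpolation of functions of several variables and bases in Sobolev spaces. *Trudy Mat. Inst. Steklov.*, 1992.

[9] S. Müller and R. Schaback. A Newton basis for kernel spaces. *J. Approx. Theory*, 2009.

[10] F. J. Narcowich, J. D. Ward and H. Wendland. Sobolev bounds on functions with scattered zeros, with applications to radial basis function surface fitting. *Math. Comp.*, 2005.

[11] M. S. Pinsker. *Information and Information Stability of Random Variables and Processes*. Holden-Day, 1964.

[12] M. Riesz. Intégrales de Riemann–Liouville et potentiels. *Acta Sci. Math. (Szeged)*, 1938.

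[13] G. Savaré. Regularity results for elliptic equations in Lipschitz domains. *J. Funct. Anal.*, 1998.

[14] F. Schäfer, M. Katzfuss and H. Owhadi. Sparse Cholesky factorization by Kullback–Leibler minimization. *SIAM J. Sci. Comput.*, 2021.

[15] F. Schäfer, T. J. Sullivan and H. Owhadi. Compression, inversion, and approximate PCA of dense kernel matrices at near-linear computational complexity. *Multiscale Model. Simul.*, 2021.

[16] M. L. Stein. The screening effect in kriging. *Ann. Statist.*, 2002.

[17] M. L. Stein. When does the screening effect hold? *Ann. Statist.*, 2011.

[18] M. L. Stein, Z. Chi and L. J. Welty. Approximating likelihoods for large spatial data sets. *J. R. Stat. Soc. B*, 2004.

[19] B. Szabó and Y. Zhu. Vecchia Gaussian processes: on probabilistic and statistical properties. Preprint, 2024.

[20] H. Triebel. *Theory of Function Spaces II*. Birkhäuser, 1992.

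[21] R. Tuo and L. Zou. Asymptotic theory for linear functionals of kernel ridge regression. arXiv:2403.04248, 2024.

[22] A. V. Vecchia. Estimation and model identification for continuous spatial processes. *J. R. Stat. Soc. B*, 1988.

[23] L. Zhang, W. Tang and S. Banerjee. Fixed-domain asymptotics under Vecchia's approximation of spatial process likelihoods. *Statist. Sinica*, 2024.
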